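\documentclass[onecolumn,amsmath,amssymb,aps,prl]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\p{\partial}
\def\cJ{\mathcal{J}}
\def\cE{\mathcal{E}}
\def\cB{\mathcal{B}}
\def\fg{\mathfrak{g}}
\def\fs{\mathfrak{s}}
\def\sn{\mathsf{n}}
\def\Re{\mathrm{Re}\,}
\def\Ad{\mathrm{Ad}}

\begin{document}
\title{When the First Law of Black Hole Thermodynamics Splits: The Need for Hidden Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first law for a Kerr-Newman black hole splits into laws for the sum and the difference of its two horizon entropies, and the sum is independent of the angular momentum. We ask which four-dimensional theories of gravity, Abelian vectors and neutral scalars without potential share this structure. In all of them the event horizon obeys a mass formula of this shape through fourth order in the charges, governed by an explicit quartic polynomial. An exact splitting, or a regular inner horizon, forces that polynomial to be independent of the moduli. For ungauged supergravities, and for all theories with one vector field, we prove that either property holds if and only if the stationary field equations form a symmetric-space sigma model. For a general theory we prove that the same symmetry is necessary and sufficient for the inner horizon to survive a weak external electromagnetic field.
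\end{abstract}

\maketitle

String models describe the entropy of a black hole as the sum of a right-moving and a left-moving part. Cveti\v{c} and Larsen noticed that these parts can be read off from the areas of the outer and inner horizons \cite{CL}. Wu turned this observation into a classical reformulation of the first law for the Kerr-Newman (KN) solution, in terms of an R-system that carries no angular momentum and an L-system that carries all of it, and suggested that the reformulation is universal \cite{Wu}.

Much evidence has accumulated since. The product of the horizon areas depends only on quantized charges in many exact solutions \cite{CGP}, and in Einstein-Maxwell theory it is unaffected by surrounding matter \cite{AH}. The splitting holds for the general black hole of $N=8$ supergravity \cite{CC,CGLP}, and versions of it have been found for other families \cite{Hr,WMW}. These results rest on explicit solutions or on integrability, so they do not say where the structure ends.

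Less is known in that direction. The product can depend on the mass in higher-curvature gravity \cite{CDGK}. For static dilaton black holes, a link between continuous families of regular inner horizons and Toda integrability has been conjectured \cite{Dav,GJN2}. In five dimensions, logarithms in the charge expansion of extremal rotating solutions were seen to disappear at the Kaluza-Klein coupling \cite{AKN}.

In this Letter we treat rotating black holes with an arbitrary scalar manifold and arbitrary gauge couplings. We show that the hidden symmetry behind the known examples is necessary, in the senses stated below. The method is to write the entropy product as the stationary value of an action between the horizons, and to evaluate that action near the Kerr solution.

In units $G=\hbar=1$, the horizon entropies of a KN black hole satisfy $S_++S_-=2\pi(2M^2-Q^2)$ and $S_+S_-=\pi^2(4J^2+Q^4)$. The R- and L-systems of Ref.~\cite{Wu} have entropies $S_{R,L}=S_+\pm S_-$. For a theory with charges $\Gamma$ and asymptotic moduli $\phi_\infty$, the corresponding structure is a Christodoulou-type formula
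\be\label{split}
 S_++\frac{N(J,\Gamma)}{S_+}=S_R(M,\Gamma,\phi_\infty).
\ee
It says that $S_R$ does not depend on $J$, and that $S_R^2-S_L^2=4N$ depends only on $J$ and $\Gamma$, as in level matching. It can be tested on the event horizon alone.

The theories that we consider have $n$ vector fields and the Lagrangian
\be
 16\pi L=R-2G_{ij}\p\phi^i\cdot\p\phi^j-Z_{AB}(\phi)F^A\cdot F^B-\tilde Z_{AB}(\phi)F^A\cdot *F^B ,
\ee
with $G$ and $Z$ positive and the scalar manifold connected. The electric and magnetic charges form a vector $\Gamma$ in $E=\mathbb{R}^{2n}$, which has a symplectic form $\omega$. The couplings define a complex structure $\cJ(\phi)$ on $E$ for which $V(\lambda,\nu)=\omega(\lambda,\cJ\nu)$ is symmetric and positive. The black hole potential \cite{FGK} is $V=V(\Gamma,\Gamma)$, equal to $Q^2$ for KN. In an orthonormal frame of $G$ we set
\be
 P_i=\tfrac12\cJ^{-1}\p_i\cJ,\qquad p_i(\lambda,\nu)=V(\lambda,P_i\nu),\qquad e_i=p_i(\Gamma,\Gamma),\qquad m_i=\omega(\Gamma,P_i\Gamma).
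\ee
Each $P_i$ is $V$-symmetric and anticommutes with $\cJ$, and $\p_iV=2e_i$. We assume that the $P_i$ are linearly independent, so that every scalar couples to the vectors. A separate factor of uncoupled scalars, such as hypermultiplets, is held constant and dropped. The central object will be
\be\label{I4}
 I_4(\phi;\Gamma)=V^2-\tfrac13\sum_ie_i^2-\tfrac23\sum_im_i^2 .
\ee
We write $\lambda^\pm\in E^\pm$ for the parts of $\lambda$ with $\cJ=\pm i$. Then $p_i(\lambda^+,\nu^-)=0$ and $w_i\equiv2p_i(\Gamma^+,\Gamma^+)=e_i-im_i$.

Reduction along a Killing vector of squared norm $X$ gives three-dimensional gravity coupled to a sigma model \cite{BMG}, with target metric
\be\label{target}
 dl^2=\frac{dX^2+\chi^2}{4X^2}+\frac{V(d\zeta,d\zeta)}{X}+G(d\phi,d\phi),\qquad \chi=d\sigma-2\omega(\zeta,d\zeta).
\ee
Here $\sigma$ is the twist potential and $\zeta\in E$ collects the electromagnetic potentials. We speak of a \emph{symmetric model} if (\ref{target}) is locally the invariant metric of a symmetric space, in the horospherical coordinates of a grading $\fg=\fg_{-2}\oplus\dots\oplus\fg_2$ with $\fg_1\cong E$ and $\dim\fg_2=1$. These are the theories with Ehlers and Harrison symmetries listed by Breitenlohner, Maison and Gibbons \cite{BMG}.

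We can now state the results. All black holes are stationary, axisymmetric and circular, and belong to smooth families that reduce to Kerr when the vector fields vanish. In every theory the isolated (asymptotically flat) black holes obey
\be\label{four}
 S_++\frac{\pi^2(4J^2+I_4)}{S_+}=2\pi(2M^2-V)+\frac{\pi}{6M^2}\sum_i(e_i^2-m_i^2)+O(\Gamma^6),
\ee
with the couplings evaluated at $\phi_\infty$. Next, consider the following properties, required for all moduli, all $0<|J|<M^2$ and sufficiently small charges.
\begin{itemize}
\item[(A)] The isolated black holes form a smooth family with a regular inner horizon.
\item[(A$'$)] Such a family exists in a weak uniform external electromagnetic field, with struts allowed on the axis.
\item[(B)] The isolated black holes obey (\ref{split}) for some smooth functions $N$ and $S_R$.
\item[(C)] $I_4$ is independent of $\phi$.
\item[(T)] $\sum_ip_i(\lambda,\lambda)p_i(\nu,\nu)=\sum_ip_i(\lambda,\nu)^2$ for all $\lambda,\nu\in E^+$.
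\item[(D)] The theory is a symmetric model.
\end{itemize}
We shall prove three statements.
\begin{itemize}
\item[(i)] In every theory, each of (A) and (B) implies (C).
\item[(ii)] In every theory, (A$'$), (D) and the pair (C), (T) are equivalent. They imply (A) and (B), with $N=S_+S_-=\pi^2(4J^2+I_4)$.
\item[(iii)] In ungauged supergravity, and in every theory with one vector field, (A), (A$'$), (B), (C) and (D) are all equivalent.
\end{itemize}

The first step is an exact formula for the entropy product. Reduce along the axial Killing vector. With no scalar potential, the area element of the Killing orbits is harmonic on the orbit space, and the metric can be written as in Ref.~\cite{AH}:
\be
 ds^2=X(d\varphi-\Omega\,dt)^2-c^2(y^2-1)e^{-2u}dt^2+e^{2\gamma-2u}\Big(\frac{dy^2}{y^2-1}+\frac{dx^2}{1-x^2}\Big),\qquad X=(1-x^2)e^{2u}.
\ee
The horizons are at $y=\pm1$ and the axis is at $x=\pm1$. Regularity means that $u,\sigma,\zeta,\phi$ are smooth on the closed square $|x|,|y|\le1$, with $\sigma,\zeta$ constant on each half of the axis and $\chi=O(1-x^2)$. After a gauge shift the axis values are $\zeta=\pm\Gamma$ and $\sigma=\pm4J$. On the horizons $e^\gamma=S_\pm/\pi$, and on an axis free of struts $\gamma=2u$.

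Let $\nabla f\cdot\nabla h=(y^2-1)f_yh_y+(1-x^2)f_xh_x$, with the same product for one-forms, and let $\nabla^2f=\p_y[(y^2-1)f_y]+\p_x[(1-x^2)f_x]$. The sigma-model equations are the Euler-Lagrange equations of
\be\label{W}
 W=\int_{-1}^1\!\int_{-1}^1\mathcal{L}\,dx\,dy,\qquad
 \mathcal{L}=\nabla u\cdot\nabla u+2u+\frac{\chi\cdot\chi}{4X^2}+\frac{V(\nabla\zeta,\nabla\zeta)}{X}+G(\nabla\phi,\nabla\phi).
\ee
In $\delta W$, the boundary terms on the horizons vanish because of the factor $y^2-1$. Those on the axis are bounded multiples of $\delta\sigma$ and $\delta\zeta$. Hence \emph{$W$ is constant along any smooth family of regular solutions with fixed $J$ and $\Gamma$.} The trace of the three-dimensional Einstein equations over the $(x,y)$ plane reads
\be
 \p_y\big[(y^2-1)\gamma_y-y\gamma\big]+\p_x\big[(1-x^2)\gamma_x+x(\gamma-2u)\big]=1-\mathcal{L}.
\ee
Integrating over the square gives, in the absence of struts,
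\be\label{prod}
 W=4+2\ln(S_+S_-/\pi^2).
\ee
Thus $W$ is a non-extremal counterpart of Sen's entropy function \cite{Sen}. That $S_+S_-$ is constant along static families is known \cite{GJN1,GJN2}.

We next evaluate $W$ near Kerr. There $c=\sqrt{M^2-a^2}$, $r=M+cy$, $r_\pm=M\pm c$ and $J=Ma$. Put $\Delta=r^2-2Mr+a^2$, $s^2=1-x^2$ and $z=r-iax$. The Ernst potential is
\be
 \cE=X+i\sigma=(r^2+a^2)s^2+2iJ(3x-x^3)+2Ma^2s^4/z .
\ee
The linearized Maxwell equation for the $E^+$ part of $\zeta$ is $X\nabla^2\psi=\nabla\cE\cdot\nabla\psi$, and Ernst's equation says that $\cE$ itself is a solution. We use
\be\label{zeta1}
 \zeta_1=2\Re(\Gamma^+\psi_1+\cB^+\psi_2),\qquad \psi_1=(rx-ia)/z,\qquad \psi_2=\cE-4iJ\psi_1 .
\ee
The first term is the KN field. The second is Wald's uncharged uniform field \cite{Wald}, of strength $\cB\in E$. To be precise, a family in (A$'$) is a smooth family of regular solutions in which $\zeta$ is odd and the other potentials are even in $(\Gamma,\cB)$, and $\zeta$ begins with (\ref{zeta1}). For isolated black holes $\cB=0$.

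Consider the fourth-order term of $W$. The third- and fourth-order fields enter it linearly and vanish on the axis where required, so they drop out by the lower-order equations. What remains is a sum of two inhomogeneous quadratic functionals. One involves the second-order parts of $u$ and $\sigma$, and is the same as in Einstein-Maxwell theory with $\cJ$ frozen. The other involves the second-order scalars $\phi_2^i$:
\be\label{sc}
 \iint\Big[\nabla\phi_2^i\cdot\nabla\phi_2^i+\frac{2}{X}\phi_2^i\,p_i(\nabla\zeta_1,\nabla\zeta_1)\Big]dx\,dy=-\iint\nabla\phi_2^i\cdot\nabla\phi_2^i\,dx\,dy .
\ee
The equality uses the field equation $\nabla^2\phi_2^i=p_i(\nabla\zeta_1,\nabla\zeta_1)/X$. A quadratic functional has the same value at all of its critical points, so any regular solution may be inserted.

Differentiation gives $\nabla\psi_1\cdot\nabla\psi_1/X=\bar z/z^3$ and $\nabla^2(1/z)=-2M\bar z/z^3$. With the equations for $\psi_1$ and $\cE$, this shows that $\nabla^2h_{ab}=\nabla\psi_a\cdot\nabla\psi_b/X$ for
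\be
 h_{11}=-\frac{1}{2Mz},\qquad h_{12}=\psi_1-4iJh_{11}=\frac{rx+ia}{z},\qquad h_{22}=\cE-8iJ\psi_1-16J^2h_{11}.
\ee
We may therefore take
\be\label{phi2}
 \phi_2^i=2\Re f_i,\qquad f_i=p_i(\Gamma^+,\Gamma^+)h_{11}+2p_i(\Gamma^+,\cB^+)h_{12}+p_i(\cB^+,\cB^+)h_{22}.
\ee

Take first $\cB=0$, so that $\phi_2^i=-\Re(w_i/2Mz)$. The electric dilaton case of this profile is familiar \cite{CHLC}. Let $K_\pm$ be the integral of $\nabla\phi_2^i\cdot\nabla\phi_2^i$ over $r>r_\pm$ with measure $dr\,dx$. Integrating by parts,
\be
 K_\pm=\frac{1}{4M}\sum_i\Re\int_{r_\pm}^\infty\!dr\int_{-1}^1\!dx\,\Big(\frac{|w_i|^2}{z^3}+\frac{w_i^2\bar z}{z^4}\Big).
\ee
The integrals of $z^{-3}$ and $\bar zz^{-4}$ are $1/\mathcal{A}$ and $4r_\pm^2/(3\mathcal{A}^2)-1/(3\mathcal{A})$, where $\mathcal{A}=r_\pm^2+a^2=2Mr_\pm$. Since $\sum_i(|w_i|^2-\frac13\Re w_i^2)=2(V^2-I_4)$, we obtain
\be\label{K}
 K_\pm=\frac{V^2-I_4}{4M^2r_\pm}+\frac{1}{12M^3}\sum_i(e_i^2-m_i^2).
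\ee
This is the origin of the coefficients in (\ref{I4}). The scalar term (\ref{sc}) equals $-(K_--K_+)/c=-(V^2-I_4)/2J^2$. Adding the KN value $4+2\ln(4J^2+V^2)$ gives
\be\label{W4}
 W=4+2\ln(4J^2+I_4)+O(\Gamma^6).
\ee
But $W$ cannot depend on the moduli. So (A) implies (C), and so does (A$'$).

The same decomposition applies outside the event horizon, because $S_+$ is the stationary value of the microcanonical action at fixed $M$, $J$ and $\Gamma$ \cite{BY}. The scalars add $\delta S=K_+/4T_+$ to the KN entropy with $Q^2=V$, where $T_+=c/4\pi Mr_+$. This changes $S_++\pi^2(4J^2+V^2)/S_+$ by
\be
 \frac{2c}{r_+}\delta S=2\pi MK_+=\frac{\pi^2(V^2-I_4)}{S_+}+\frac{\pi}{6M^2}\sum_i(e_i^2-m_i^2)
\ee
at fourth order, which proves (\ref{four}).

Now assume (B) and subtract (\ref{four}) from (\ref{split}). Suppose that $N-\pi^2(4J^2+I_4)$ has a nonzero term of order at most four in $\Gamma$. At fixed $\Gamma$ and $\phi_\infty$, the lowest such term is a function of $J$ alone. Its ratio to the Kerr entropy $2\pi(M^2+\sqrt{M^4-J^2})$ would have to be a function of $M$ alone. This is impossible, since that entropy does not factorize. The quartic term of $N$ is therefore $\pi^2I_4$, and $N$ contains no moduli. This completes the proof of (i).

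We now switch on the external field and derive (T) from (A$'$). The fourth-order term of $W$ is independent of $\cB$. Under $(\Gamma,\cB)\to e^{\alpha\cJ}(\Gamma,\cB)$ its Einstein-Maxwell part is invariant, while $f_i\to e^{2i\alpha}f_i$. The Fourier component $e^{4i\alpha}$ is thus $-\sum_i(f_i,f_i)$, where $(f,h)=\iint\nabla f\cdot\nabla h\,dx\,dy$. Its part quadratic in $\cB$ must vanish:
\be\label{BB}
 (h_{11},h_{22})\sum_ip_i(\Gamma^+,\Gamma^+)p_i(\cB^+,\cB^+)+2(h_{12},h_{12})\sum_ip_i(\Gamma^+,\cB^+)^2=0 .
\ee
The two integrals do not depend on the theory. Kaluza-Klein theory is a symmetric model, so it satisfies (A$'$), as we show below without using (\ref{BB}). There the two sums are equal and nonzero, and hence $(h_{11},h_{22})=-2(h_{12},h_{12})$. It remains to check that these numbers do not vanish identically. We have
\be
 \nabla h_{12}\cdot\nabla h_{12}=\big[s^2(r^2-a^2)^2-\Delta a^2(1+x^2)^2\big]/z^4 .
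\ee
As $c\to0$ this gives, to leading order,
\be
 (h_{12},h_{12})\simeq\frac{c^2}{M^2}\iint\frac{4y^2(1-x^2)+(1-y^2)(1+x^2)^2}{(1-ix)^4}\,dx\,dy=\frac{8(10-3\pi)}{9}\frac{c^2}{M^2}\ne0 .
\ee
So (\ref{BB}) is exactly (T).

The next task is algebraic: to show that (C) and (T) imply (D). In $N=2$ supergravity, the relation between a moduli-independent quartic function and hidden symmetries goes back to Ref.~\cite{dW}; the argument below needs no supersymmetry. By (C), $I_4$ is a fixed polynomial on $E$. By (\ref{I4}) it is invariant under every $\cJ(\phi)$. Hence each $P_i=\frac12\cJ^{-1}\p_i\cJ$ lies in the subalgebra of $\mathfrak{sp}(E)$ that preserves $I_4$.

Let $q$ be the symmetric four-linear form with $q(\Gamma,\Gamma,\Gamma,\Gamma)=3I_4$. Define $\tau$ by $q(\lambda,\nu,\kappa,\rho)=\omega(\tau(\lambda,\nu,\kappa),\rho)$, and set
\be\label{d}
 d_{\lambda\nu}\kappa=\tau(\lambda,\nu,\kappa)+\omega(\lambda,\kappa)\nu+\omega(\nu,\kappa)\lambda .
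\ee
Then $d_{\lambda\nu}\in\mathfrak{sp}(E)$, and $\omega(d_{\lambda\lambda}\kappa,\kappa)=q(\lambda,\lambda,\kappa,\kappa)+2\omega(\lambda,\kappa)^2$. With $m_i(\lambda)=\omega(\lambda,P_i\lambda)$, which equals $\pm ip_i(\lambda,\lambda)$ on $E^\pm$, Eq.~(\ref{I4}) becomes
\be
 3I_4=-12\,\omega(\Gamma^+,\Gamma^-)^2-\sum_i\big[m_i(\Gamma^+)^2+6m_i(\Gamma^+)m_i(\Gamma^-)+m_i(\Gamma^-)^2\big].
\ee
Polarize this, using (T) for the terms of types $(4,0)$ and $(0,4)$. For $\lambda\in E^\pm$ and any $\kappa$, the result is $\omega(d_{\lambda\lambda}\kappa,\kappa)=-\sum_im_i(\lambda)m_i(\kappa)$. In other words,
\be\label{dP}
 d_{\lambda\lambda}=\sum_im_i(\lambda)P_i\qquad(\lambda\in E^\pm).
\ee

These particular $d_{\lambda\lambda}$ preserve $I_4$, and we claim that all of them do. Consider the one-form on $E$
\be
 \Xi_\Gamma(\lambda)=\omega\big(\tau(\Gamma,\Gamma,\Gamma),\tau(\lambda,\Gamma,\Gamma)\big)+\omega(\lambda,\Gamma)\,q(\Gamma,\Gamma,\Gamma,\Gamma).
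\ee
It obeys $\Xi_\Gamma(\Gamma)=0$, and the derivative of $\Xi_\Gamma(\lambda)$ in the direction $\lambda$ is $2q(d_{\lambda\lambda}\Gamma,\Gamma,\Gamma,\Gamma)$. This derivative vanishes for $\lambda\in E^+$. Thus $\Xi_\Gamma(\lambda^+)$ satisfies the flat Killing equation in $\Gamma^+$ and has degree $k\le1$ in $\Gamma^+$. The action of $\cJ$, which preserves $\Xi$, multiplies a term of degree $k$ by $i^{2k-4}$, so only $k=0$ occurs. Likewise $\Xi_\Gamma(\lambda^-)$ is independent of $\Gamma^-$. The identity $\Xi_\Gamma(\Gamma)=0$ then splits into parts of types $(1,5)$ and $(5,1)$. Each vanishes, so $\Xi=0$ and the claim follows.

The product (\ref{d}) is therefore a symplectic triple system. That is, each $d_{\lambda\nu}=d_{\nu\lambda}$ is a derivation of it and preserves $\omega$, and
$d_{\lambda\nu}\kappa-d_{\lambda\kappa}\nu=\omega(\lambda,\kappa)\nu-\omega(\lambda,\nu)\kappa+2\omega(\nu,\kappa)\lambda$.
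Let $\fs$ be the span of the $d_{\lambda\nu}$, and let $\langle\,,\rangle$ be the area form on $\mathbb{R}^2$. For any such system, $\fg=\mathfrak{sl}_2\oplus\fs\oplus(\mathbb{R}^2\otimes E)$ is a Lie algebra \cite{YA}, with the natural actions of the first two summands and
\be
 [\alpha\otimes\lambda,\beta\otimes\nu]=\omega(\lambda,\nu)\big(\langle\alpha,\cdot\rangle\beta+\langle\beta,\cdot\rangle\alpha\big)+\langle\alpha,\beta\rangle d_{\lambda\nu}.
\ee
It is graded by $H=\mathrm{diag}(1,-1)$, acting on a basis $v_\pm$ with $\langle v_+,v_-\rangle=1$. The spaces $\fg_{\pm2}$ are spanned by $L_\pm$, where $L_\pm v_\mp=v_\pm$. An invariant symmetric form $b$, for which the three summands are orthogonal, is given by $\frac12\mathrm{tr}$ on $\mathfrak{sl}_2$ and by
\be
 b(\alpha\otimes\lambda,\beta\otimes\nu)=-\langle\alpha,\beta\rangle\omega(\lambda,\nu),\qquad b(Y,d_{\lambda\nu})=-\omega(Y\lambda,\nu)\quad(Y\in\fs).
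\ee
The rotation $v_\pm\to\pm v_\mp$, combined with $\cJ(\phi)$, defines an involution $\theta$ of $\fg$.

By (\ref{dP}), the $\theta$-odd part of $d_{\lambda\lambda}$ for real $\lambda$ is $\sum_im_i(\lambda)P_i$. So the $P_i$ span the odd part of $\fs$. Moreover $b(P_j,d_{\lambda\lambda})=m_j(\lambda)$, which gives $b(P_i,P_j)=\delta_{ij}$. It follows that $\phi\mapsto\cJ(\phi)$ is a local isometry onto the symmetric space of $\fs$. Let $v(\phi)$ be a coset representative of that space, and put
\be
 \mathcal{V}=\sn\,X^{H/2}v(\phi),\qquad \sn=\exp(\sqrt2\,v_+\otimes\zeta+\sigma L_+),\qquad \sn^{-1}d\sn=\sqrt2\,v_+\otimes d\zeta+\chi L_+ .
\ee
The squared $b$-norm of the odd part of $\mathcal{V}^{-1}d\mathcal{V}$ receives $dX^2/4X^2$ from $H$, $G(d\phi,d\phi)$ from $\fs$, $V(d\zeta,d\zeta)/X$ from $\fg_1$ and $\chi^2/4X^2$ from $\fg_2$. The total is (\ref{target}), which proves (D).

We turn to the converse. The generating technique is that of Refs.~\cite{Ger,BMG}, and for $N=8$ supergravity the outcome is known \cite{CC}. We give a uniform argument because we need regularity down to the inner horizon in every symmetric model. For $Y\in\fg$, write $\Ad(\sn^{-1})Y=\sum_kY_k$ with $Y_k\in\fg_k$, and let $\eta H$ be the part of $Y_0$ along $H$. Subtracting an element of the isotropy algebra gives the corresponding Killing vector of (\ref{target}):
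\be\label{kill}
 \delta X=2\eta X,\qquad \sn^{-1}\delta\sn=Y_1+Y_2-X\theta Y_{-1}-X^2\theta Y_{-2},
\ee
with $\delta\phi$ generated by the rest of $Y_0$. It is smooth across $X=0$ and remains a Killing vector for $X<0$.

Now reduce along $\p_t$, and start from a Kerr solution of mass $\mu$, for which $X+i\sigma=-1+2\mu/z$. In this construction $\Delta$, $c$ and $r_\pm$ refer to the seed, and $D=\Delta-a^2s^2$. The transformed metrics are
\be
 ds^2=X(dt+\varpi\,d\varphi)^2-X^{-1}\big[D(dr^2/\Delta+dx^2/s^2)+\Delta s^2d\varphi^2\big].
\ee
The $\fg$-valued Noether current $j$ has a potential $\Pi$, defined by $d\Pi=\Delta j_rdx-s^2j_xdr$, and both transform in the adjoint representation. The two lowest components of $\Ad(\sn^{-1})j$ are $\frac12X^{-2}\chi L_-$ and $-X^{-1}v_-\otimes\cJ d\zeta/\sqrt2$. The equations for the two lowest components of $\tilde\Pi=\Ad(\sn^{-1})\Pi$ are therefore the usual quadratures for $\varpi$ and for the azimuthal gauge potentials $A_\varphi\in E$. Explicitly, $\tilde\Pi_{-2}=\frac12\varpi L_-$ and $\tilde\Pi_{-1}=v_-\otimes A_\varphi/\sqrt2$. For the seed,
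\be\label{Pi}
 \Pi=\frac{\mu}{D}\big[ars^2L_-+x\Delta H+a(r-2\mu)s^2L_+\big].
\ee

For the seed, the poles at the ergosurfaces $D=0$ cancel in $X\varpi$, in $g_{\varphi\varphi}$, and in $\tilde\Pi_k$ for $k\ge-1$. For example, $\tilde\Pi_0=\mu x(r^2+a^2)H/z\bar z$. This cancellation persists along the flow (\ref{kill}), because
\be
 \delta\tilde\Pi=[Y_{-2}+Y_{-1}+Y_0+X\theta Y_{-1}+X^2\theta Y_{-2},\tilde\Pi].
\ee
Here $\varpi$ enters $\delta\tilde\Pi_k$ for $k\ge-1$ only through $X\varpi$. Also $\delta\varpi=-2\eta\varpi+\ell$, with $\ell$ linear in $\tilde\Pi_{-1}$ and $\tilde\Pi_0$. Hence $\delta(X\varpi)=X\ell$ and $\delta g_{\varphi\varphi}=2X\varpi\ell-2\eta g_{\varphi\varphi}$. These are ordinary differential equations with smooth coefficients, and $\delta X=2\eta X$ keeps $D/X$ smooth and nonzero. The seed potentials range over a bounded set for $r\ge r_-$. So for small $Y$ all of these quantities remain smooth on the whole of that region.

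Choose $Y=Y'-\theta Y'+Y''+\theta Y''$, with $Y'\in\fg_{-1}$, $Y''\in\fg_{-2}$ and $\theta$ taken at $\phi_\infty$. This preserves the values of the potentials at infinity. The mass, the charges and the NUT charge are components of $\mu\,e^{\mathrm{ad}Y}H$, and none of them depends on $a$. To first order, $\Gamma$ is proportional to $\mu Y'$ and the NUT charge to $\mu Y''$. By the implicit function theorem we can cancel the NUT charge and express $\mu/M$ and $Y$ as smooth functions of $\Gamma/M$ and $\phi_\infty$. Equation (\ref{Pi}) then gives
\be
 \varpi=2\mu as^2\big[k_1(r-\mu)+k_2\mu\big]/D,\qquad J=k_1\mu a ,
\ee
where $k_1$ and $k_2$ are close to one and depend only on $Y$.

On the axis $\Pi$ is constant, $\varpi=0$ and $g_{\varphi\varphi}/s^2=-D/X$, so there is no conical singularity. At $r=r_\pm$, $\Pi$ is again constant. Hence $\varpi$, $A_\varphi-\varpi\zeta$ and $g_{\varphi\varphi}g_{xx}=a^2\varpi^2$ are constant there. These are the conditions for regular Killing horizons \cite{Car}, so (A) holds, with
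\be\label{Spm}
 S_\pm=\pi|a\varpi(r_\pm)|=2\pi\mu(k_2\mu\pm k_1c).
\ee

To obtain (A$'$), return to the axial reduction and act on these solutions with $Y\in\fg_{-1}$, as in Ernst's magnetization \cite{Ernst}. By (\ref{kill}) the potentials, including $u$, stay smooth on the square. The axis conditions also survive, since an isometry preserves the target norms of the $x$- and $y$-derivatives. At first order the $E^+$ part of $\zeta$ changes by an arbitrary multiple of $\cE=\psi_2+4iJ\psi_1$. After a gauge shift and an adjustment of the initial $J$ and $\Gamma$, this is the required family.

The two thermodynamic systems now follow from (\ref{Spm}). The R-system has entropy $S_R=S_++S_-=4\pi k_2\mu^2$, which depends on $M$, $\Gamma$ and $\phi_\infty$ but not on $J$. The product is
\be
 S_+S_-=4\pi^2J^2+4\pi^2\mu^4(k_2^2-k_1^2).
\ee
The last term is $M^4$ times a smooth function of $\Gamma/M$ and $\phi_\infty$, and by (\ref{prod}) it is independent of $M$. It therefore equals its quartic Taylor term, which by (\ref{W4}) is $\pi^2I_4$. This proves (B) and completes (ii). Inverting $S_R(M,\Gamma,\phi_\infty)$ gives the first law of the R-system,
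\be
 dM=T_R\,dS_R+\Phi_R\cdot d\Gamma-\Sigma_i\,d\phi_\infty^i ,
\ee
where the last term is the work done on the moduli \cite{GKK}.

The L-system has entropy $S_L=S_+-S_-=\sqrt{S_R^2-4\pi^2(4J^2+I_4)}$. Differentiating, we find
\be
 dM=T_L\,dS_L+\Omega_L\,dJ+\Phi_L\cdot d\Gamma-\Sigma_i\,d\phi_\infty^i ,
\ee
\be
 T_L=\frac{S_L}{S_R}T_R,\qquad \Omega_L=\frac{16\pi^2T_R}{S_R}J,\qquad \Phi_L=\Phi_R+\frac{2\pi^2T_R}{S_R}\frac{\p I_4}{\p\Gamma}.
\ee
Since $2S_+=S_R+S_L$, the Hawking temperature obeys $2/T_+=1/T_R+1/T_L$. The two systems share the same $\Sigma_i$ precisely because of (C). For $I_4=Q^4$ and $T_R=1/8\pi M$, these are the laws of Ref.~\cite{Wu}.

It remains to prove (iii), for which it suffices to check (T).
\begin{itemize}
\item With one vector field, $E^+$ is one-dimensional and (T) is trivial.
\item In $N=1$ supergravity without a potential, the gauge couplings are holomorphic. The frame then comes in pairs whose $p_i$ differ on $E^+$ by a factor $\pm i$, and both sides of (T) vanish.
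\item In $N=2$ supergravity, write $\lambda=(\lambda_0,\lambda_a)\in E^+$ in terms of the central and matter charges. The identities of special geometry \cite{FGK} make the holomorphic and antiholomorphic components of $p(\lambda,\lambda)$ proportional to $\lambda_0\lambda_a$ and $C^{abc}\lambda_b\lambda_c$, with $C$ symmetric. Both sides of (T) are then the same multiple of $\lambda_0C(\lambda,\nu,\nu)+\nu_0C(\lambda,\lambda,\nu)$.
\item For $N\ge3$ the theories are symmetric models \cite{BMG}, so (T) follows from (ii).
\end{itemize}

Some consequences are worth recording. In $N=2$ supergravity, the splitting (\ref{split}) holds only for the symmetric special geometries. It fails, as does (A), in every Calabi-Yau compactification whose vector-multiplet moduli space is not locally symmetric. With one vector field, it holds only in Einstein-Maxwell, Kaluza-Klein and axion-dilaton theory. For a dilaton coupling $e^{-2\alpha\phi}F^2$ and no axion, with electric and magnetic charges $Q$ and $P$,
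\be
 I_4=\Big(1-\frac{\alpha^2}{3}\Big)\big(Q^2e^{2\alpha\phi}+P^2e^{-2\alpha\phi}\big)^2-\frac{4\alpha^2}{3}Q^2P^2 .
\ee
So only $\alpha^2=0$ and $\alpha^2=3$ are allowed, the two values at which the target is known to be symmetric \cite{Yaz}. Rotation is essential here: at $\alpha=1$, static dyons do have a regular inner horizon \cite{GM}.

The results have two limits. First, they concern smooth families with unrestricted small charges, and do not exclude special solutions such as KN embeddings or the isolated static branches of Refs.~\cite{Dav,GJN2}. Second, for non-supersymmetric theories with several vector fields, we have not shown that (A) or (B) alone implies (T). The simplest undecided case is one dilaton coupled to two vectors, each with $\alpha=\sqrt3$. There $I_4=4|Q|^2|P|^2-8(Q\cdot P)^2$ satisfies (C), but (T) fails. That theory violates (A$'$), and we leave the status of (A) and (B) open for it.

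To summarize, the two-system form of the first law has a universal approximation, Eq.~(\ref{four}), valid through fourth order in the charges. Its exact validity is a much stronger demand. The quartic polynomial in (\ref{four}) must be independent of the moduli, and in supergravity this alone reconstructs the Lie algebra of the Ehlers and Harrison transformations. In general, that algebra exists exactly when the inner horizon is preserved by weak charges and weak external fields. In these theories the classical right- and left-moving thermodynamics is thus a signature of hidden symmetry.

\end{document}
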